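# Stable spatiotemporal vortex solitons of arbitrary charge in hexagonal arrays of Kerr waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a hexagonal array of linearly coupled waveguides with purely cubic self-focusing supports spectrally stable spatiotemporal vortex solitons of every topological charge $S\ge1$, for all sufficiently large propagation constants. They are hexagonal rings of $6S$ cells. Each cell is itself a stable vortex, made of four mutually delayed pulses. We also prove that the three species of synchronous vortices previously reported to be stable in this model are unstable in the same limit, and we find their growth rates.

## I. Introduction

A transverse lattice can protect multidimensional solitons against collapse and vortex solitons against azimuthal breakup [1]. In the spatial domain, the stability of discrete vortices is well understood at weak coupling [2]. On hexagonal lattices, in particular, six-site vortices with $S=2$ may be stable while those with $S=1$ are not [3]. Rings composed of smaller vortices, with an overall charge of their own, are known as *supervortices* [4].

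The spatiotemporal problem is harder, because nothing pins the pulses along the waveguides. Light bullets have been created in hexagonal arrays [5]. So have vortex bullets, which are robust in a limited range of energies but can decay through desynchronization of their pulses [6]. Out-of-phase pulses in finite multicore fibers have been found to stay together when the coupling is strong [7]. Other theoretical work uses competing nonlinearities or a transverse guiding profile to support vortices [8].

The closest work is that of Leblond, Malomed and Mihalache [9]. Their simulations of the cubic hexagonal array produced three apparently stable species above thresholds in the propagation constant $\mu$: compact triangles with $S=1$, open triangles with $S=1$, and hexagons with $S=2$. In all three the pulses are synchronous. We know of no proof that this model has a stable vortex of any charge.

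The aim of this paper is to give such a proof, for every charge. Section II introduces the model and the interaction between pulses. Section III reduces existence and stability to a finite-dimensional problem. Section IV shows that the three species of Ref. [9] are unstable at large $\mu$. Section V constructs a stable vortex from four delayed pulses. Section VI assembles such cells into stable vortices of arbitrary charge, which is the main result (Theorem 3). Section VII concludes.

The tools are adapted from Lyapunov–Schmidt gluing [10] and Krein-signature counting [11]. The exponential interaction law that guides the construction is that of Karpman, Solov'ev and Gordon, in its complex Toda form [12].

## II. The model and fundamental solitons

### A. The equations

The cores occupy the sites $R$ of the lattice generated by $e_k=(\cos\frac{k\pi}3,\sin\frac{k\pi}3)$. With $A$ denoting the sum over the six nearest neighbors, the model of Ref. [9] is

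$$i\partial_zu+Au-(6+\mu)u+\tfrac12\partial_t^2u+|u|^2u=0.\tag{1}$$

Put $\epsilon=1/(6+\mu)$, and measure $z$, $t$, $u$ in units of $\epsilon$, $\sqrt{\epsilon/2}$, $\sqrt{2/\epsilon}$. Then

$$i\partial_zu=\nabla H(u)=L_0u-2|u|^2u,\qquad L_0=L-\epsilon A,\quad L=1-\partial_t^2 .\tag{2}$$

Here $H=\frac12\langle L_0u,u\rangle-\frac12\sum_R\int|u|^4dt$ and $\langle u,v\rangle=\mathrm{Re}\sum_R\int\bar uv\,dt$. Solitons are $z$-independent solutions. All limits refer to $\epsilon\to0$, the sign $\simeq$ means that the ratio tends to 1, and $\ell=\ln(1/\epsilon)$.

Up to a lattice symmetry, each lattice vector is $R=ae_0+a'e_1$ with $a,a'\ge0$. Its graph length is $|R|=d=a+a'$. For $Y=(R,t)$ we use the norm $\rho(Y)=\ell|R|+|t|$.

A *pulse* at $Y=(R,\tau)$ with phase $\theta$ is the function $e^{i\theta}\phi(t-\tau)$ in core $R$, where $\phi=\mathrm{sech}$. A *cluster* is a soliton lying within $O(\epsilon)$, in $H^2$, of a sum of a fixed number of pulses in distinct cores. As in Ref. [9], the charge is the phase gained along a closed contour through excited cores, divided by $2\pi$.

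The operator $L-6\phi^2$ is invertible on even functions. The implicit function theorem therefore gives a one-pulse cluster $U$, the *fundamental soliton*. It is real, even in $t$, and invariant under the point group of its core.

### B. Tails

The kernel of $L_0^{-1}$ is $g(R,t)=\sum_k\epsilon^kc_k(R)g_k(t)$. Here $c_k(R)$ counts the $k$-step walks from $0$ to $R$, and $g_k$ is the even kernel of $L^{-k-1}$:

$$g_k(s)=\frac{e^{-s}}{2^{k+1}k!}\sum_{j=0}^k\frac{(k+j)!\,s^{k-j}}{j!\,(k-j)!\,2^j},\qquad s\ge0 .\tag{3}$$

These kernels obey $|g_k'|\le g_k$, $g_k'=-sg_{k-1}/2k$ and $g_k''=g_k-g_{k-1}$. With $\kappa_k=-g_k'/g_k$ and $D_k=2k-1+s\kappa_{k-1}$, it follows that

$$\frac{g_k}{g_{k-1}}=\frac{D_k}{2k},\qquad \kappa_k=\frac s{D_k},\qquad \frac{g_k''}{g_k}=\frac{s\kappa_{k-1}-1}{D_k}.\tag{4}$$

We shall use two bounds:

$$\sum_R\int g\,e^{0.9\rho}dt\le C,\qquad g(Y+Y')\le e^{1.1\rho(Y')}g(Y).\tag{5}$$

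The first holds because, in the weighted $L^1$ norm, $L^{-1}$ is bounded and $\epsilon A$ has norm at most $6\epsilon^{0.1}$. It also holds for the kernel of $(L_0-0.1)^{-1}$. The second follows from $|\partial_tg|\le g$ and from $g(R')\ge\epsilon L^{-1}g(R)\ge\frac\epsilon2g(R)$ for adjacent cores.

A cluster $V$ with pulses at $Y_j$ satisfies $|V|\le g*2|V|^3$. Moreover, $|V|$ is small outside fixed time intervals around its pulses. Iterating this inequality with the first bound in (5), and then using the equation for the derivatives, gives

$$|\partial_t^kV(Y)|\le C\sum_je^{-0.9\rho(Y-Y_j)},\qquad k\le4.\tag{6}$$

### C. The interaction of pulses

Let $\psi=2\phi^3*2\phi^3$, and define

$$F_d=\psi*g_d=L^{1-d}\frac{2s}{\sinh s},\qquad G(R,s)=\epsilon^d\binom daF_d(s).$$

**Lemma 1.** *Let $V,V'$ be clusters with pulses $(Y_j,\theta_j)$ and $(Y'_k,\theta'_k)$. Suppose that each difference $Y_k'-Y_j=(R,s)$ has $1\le|R|\le\ell^2$ and $|s|\le\ell^2$. Then*

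$$\langle L_0V,V'\rangle=\sum_{j,k}\big[\cos(\theta_k'-\theta_j)+O(\epsilon^{1/2})\big]G(Y_k'-Y_j).$$

*The error bound persists under two differentiations in the overall phases and delays of $V$ and $V'$.*

*Proof.* The left side equals $\langle\Phi,g*\Phi'\rangle$, where $\Phi=2|V|^2V$ and $\Phi'=2|V'|^2V'$. Replace $\Phi$ by its value for bare pulses. The error and its $t$-derivative are $O(\epsilon)$, and by (6) they are also $O(\sum_je^{-2.7\rho(Y-Y_j)})$. Hence they are $O(\epsilon^{1/2}\sum_je^{-1.35\rho(Y-Y_j)})$. The same holds for $\Phi'$.

By (5), the replacement changes the integral by $O(\epsilon^{1/2})\sum g(Y_k'-Y_j)$. Two derivatives in the delay are handled by placing one on each source. What remains is $\sum\cos(\theta'_k-\theta_j)(\psi*g)(Y'_k-Y_j)$.

We have $c_d(R)=\binom da$. A walk of length $d+j$ to $R$ has at most $j$ steps other than $e_0,e_1$. For $j\le d$, these can be chosen in at most $(9d)^j$ ways, and the other steps in at most $\binom da(3d)^{2j}$ ways. For $j>d$ there are at most $36^j$ walks in all. Thus $c_{d+j}\le\binom da(81d^3)^j$.

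By (4), $g_k\le(1+|s|)g_{k-1}$. The terms of $g$ with $k>d$ are therefore $O(\epsilon^{1/2})$ relative to the term with $k=d$. Convolution with $\psi$, $\psi'$ or $\psi''$ preserves this estimate, because these functions are $O(e^{-2|t|})$ and $|g_k'|\le g_k$. ∎

The functions $F_d$ are uniformly bounded. We need them in two regimes. For $d^2\ll s$,

$$F_d\simeq\frac{8s^de^{-s}}{2^dd!},\qquad 1+\frac{F_d'}{F_d}\simeq\frac ds,\qquad 1-\frac{F_d''}{F_d}\simeq\frac{2d}s .\tag{7}$$

For $\sqrt d\ll s\ll d$,

$$F_d\ge\frac{e^{-s^2/(4d-2)}}{C\sqrt d},\qquad -\frac{F_d'}{F_d}\simeq\frac s{2d},\qquad\frac{F_d''}{F_d}\simeq\Big(\frac s{2d}\Big)^2.\tag{8}$$

For $g_d$ in place of $F_d$, these relations follow from (3), (4) and $g_d(0)\ge1/(C\sqrt d)$, with $1/2$ in place of the constant 8. They carry over to $\psi*g_d$, since $\int\psi e^t=16$ and the range $|t|>\sqrt s$ has relative weight $O(e^{-\sqrt s})$ in the convolution.

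## III. Bound states of clusters and their stability

### A. A stability criterion

Identify a perturbation $v$ of a soliton $V$ with the column $(v,\bar v)/\sqrt2$. Modes proportional to $e^{-i\omega z}$ satisfy $\mathcal P(\omega)\Psi=0$, where

$$\mathcal P(\omega)=\mathcal L-\omega\sigma_3,\qquad\mathcal L=L_0-\mathcal V,\qquad\mathcal V=\begin{pmatrix}4|V|^2&2V^2\\2\bar V^2&4|V|^2\end{pmatrix}\ge0 .$$

The soliton is *spectrally stable* if the spectrum of $\sigma_3\mathcal L$ is real. No symmetry is imposed on the perturbations. The essential spectrum is real by Weyl's theorem, so only eigenvalues matter. For real $|\omega|\le1/20$, let $\mathcal N(\omega)$ be the number of negative eigenvalues of $\mathcal P(\omega)$.

The kernel of $\mathcal L$ contains $\xi_1=iV$ and $\xi_2=-\partial_tV$, and $\langle\sigma_3\xi_a,\xi_b\rangle=0$. Suppose they span the kernel. The identity $\mathcal L(itV)=-2i\partial_tV$ then gives the *mass matrix*

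$$\langle\mathcal L^{-1}\sigma_3\xi_a,\sigma_3\xi_b\rangle=\mathrm{diag}(-m_\theta,m_\tau),\qquad m_\theta=-\langle\mathcal L^{-1}V,V\rangle,\quad m_\tau=\tfrac14\|V\|^2 .\tag{9}$$

For a cluster of $K$ pulses, $m_\tau\simeq K/2$. We call such a cluster *$M$-regular*, with $M\ge20$, if the following hold.

1. Its pulses lie within $\rho$-distance $\ln M$ of one of them, called the center.
2. The kernel of $\mathcal L$ is spanned by $\xi_1,\xi_2$, and the rest of its spectrum lies outside $(-1/M,1/M)$.
3. $m_\theta\simeq K/2$.
4. There are disjoint intervals in $(1/M,1/20)$ such that $\|\mathcal P^{-1}\|\le M$ at their endpoints, and across which $\mathcal N$ drops by $(\mathcal N(0)-1)/2$ in total.

The fundamental soliton is 20-regular, by perturbation from $\epsilon=0$. It has $\mathcal N(0)=1$, so no intervals are needed, and both of its masses equal $\frac12+O(\epsilon)$.

**Lemma 2** (a form of the index count [11])**.** *A regular cluster is spectrally stable.*

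*Proof.* Each unit of the drop comes from an analytic eigenvalue branch of $\mathcal P$ crossing zero upward at some $\omega>0$. The slope is $-\langle\sigma_3\Psi,\Psi\rangle\ge0$, so $\langle\mathcal L\Psi,\Psi\rangle\le0$. Complex conjugation supplies a partner at $-\omega$.

Add $\xi_1$, $\xi_2$ and $\mathcal L^{-1}V$ to these vectors. The last one is $\mathcal L$-negative by condition 3. We obtain $\mathcal N(0)+2$ independent vectors, all $\mathcal L$-nonpositive and mutually $\mathcal L$-orthogonal. For branches crossing at the same $\omega$, orthogonality follows by differentiating $\langle\mathcal P\Psi_i,\Psi_j\rangle=0$.

An eigenvector with nonreal $\omega$ would be $\mathcal L$-neutral, independent of these vectors, and $\mathcal L$-orthogonal to them. This would give a nonpositive subspace of dimension $\mathcal N(0)+3$. That is impossible, since the kernel is two-dimensional. ∎

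### B. Gluing

Let $V_1,\dots,V_N$ be copies of a cluster $V$, moved by lattice symmetries to disjoint sets of cores, with $N$ fixed. Let $X\in\mathbb R^{2N}$ collect their overall phases and delays. Put

$$V_X=\sum_jV_j,\qquad W(X)=-\sum_{j<k}\langle L_0V_j,V_k\rangle,$$

and let $\mathcal M$ consist of $N$ diagonal copies of (9). The function $W$ is invariant under a common phase shift and a common delay.

**Proposition.** *Let $\nu\le\epsilon$, and let $V$ be $M$-regular with $M=\nu^{-o(1)}$. Let $X_0$ be a critical point of $W$ at which the centers have mutual $\rho$-distances at least $(1-o(1))\ln(1/\nu)$. Suppose that the Hessian $\mathsf H$ of $W$ at $X_0$ has, apart from its two symmetry zeros, only eigenvalues of modulus at least $\nu^{1+o(1)}$.*

*(a) There is a soliton $u=V_{X_0}+O(\nu^{1/2})$ in $H^2$. Its eigenvalues with $|\omega|\le\nu^{1/2-o(1)}$ are the zeros of $\det\Sigma$, where $\Sigma$ is analytic and*

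$$\Sigma(\omega)=\mathsf H-\omega^2\mathcal M+O(\nu^{5/4}).\tag{10}$$

*(b) Suppose also that $\nu\le\epsilon^2$ and that $\mathsf H$ has $N-1$ negative eigenvalues. Suppose that the negative index of $\mathsf H-\omega^2\mathcal M$ drops by $N-1$ in total across disjoint intervals of $\omega^2>0$. At their endpoints, assume that $\omega^2=\nu^{1+o(1)}$ and that all eigenvalues of this matrix have modulus at least $\nu^{1+o(1)}$. Then $u$ is regular, with constant the larger of $\nu^{-2}$ and the exponential of its $\rho$-diameter.*

*Proof.* Put $\beta=\nu^{0.8}$. Write $O_*(x)$ for a quantity bounded by $x\nu^{-o(1)}$; this absorbs powers of $M$. Take $|X-X_0|\le1$, and let $\xi_a=\partial V_X/\partial X_a$.

*Step 1: energy.* By (6), products of different copies and of their derivatives are $O_*(\beta)$ in $L^1\cap L^\infty$. Thus $\nabla H(V_X)$, $W$ and their $X$-derivatives up to third order are $O_*(\beta)$.

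Expand $H(V_X)$ and use $L_0V_j=2|V_j|^2V_j$. The terms linear in an overlap add up to $W$. The others are bounded by $C\sum_{j\ne k}\int|V_j|^2|V_k|^2$. Hence, with two derivatives,

$$H(V_X)=NH(V)+W+O_*(\beta^2).\tag{11}$$

*Step 2: localization of the spectrum.* Let $u=V_X+O_*(\beta)$ in $L^\infty$, so that $\mathcal L_u=L_0-\sum_j\mathcal V_j+O_*(\beta)$. For real $|\omega|,|\lambda|\le1/20$, put $T=L_0-\omega\sigma_3-\lambda>0$.

By the Birman–Schwinger principle, the negative index of $T-\sum_j\mathcal V_j$ is the number of eigenvalues above 1 of the block operator $(\mathcal V_j^{1/2}T^{-1}\mathcal V_k^{1/2})_{jk}$. Its off-diagonal blocks are $O_*(\beta)$, by (5) and (6). Dropping them is no worse than multiplying each $\mathcal V_j$ by $1\pm O_*(\beta)$. Therefore the number of eigenvalues of $\mathcal P_u(\omega)$ below $\lambda$ lies between $N$ times the numbers for $\mathcal P_V(\omega)$ below $\lambda\mp O_*(\beta)$.

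In particular, $\mathcal L_u$ has $N\mathcal N_V(0)$ eigenvalues below $-1/2M$, and exactly $2N$ in $[-1/2M,1/2M]$. Let $\Pi$ project on the latter. Since $\mathcal L_u\xi_a=O_*(\beta)$, we have $\Pi\xi_a=\xi_a+O_*(\beta)$. The Gram matrix of the $\xi_a$ is uniformly invertible. It follows that the compression of $\mathcal L_u$ to their orthogonal complement has an inverse of norm $O(M)$.

*Step 3: existence.* The contraction principle gives a smooth correction $\zeta(X)=O_*(\beta)$, orthogonal to the $\xi_a$, such that $\nabla H(V_X+\zeta)$ lies in their span. Critical points of $\tilde H(X)=H(V_X+\zeta)$ are solitons. Using $\langle\xi_b,\partial_a\zeta\rangle=-\langle\partial_a\xi_b,\zeta\rangle$ and (11), we get $\nabla\tilde H=\nabla W+O_*(\beta^2)$. Thus

$$\nabla\tilde H(X_0+x)=\mathsf Hx+O_*(\beta|x|^2+\beta^2).$$

Both $\tilde H$ and $W$ have the two symmetries, so we may take $x$ orthogonal to the symmetry directions. The map $x\mapsto x-\mathsf H^{-1}\nabla\tilde H$ sends the ball $|x|\le\nu^{0.55}$ into itself. Brouwer's theorem gives a soliton $u=V_X+\zeta$. At this $X$, the Hessian of $W$ is $\mathsf H+O_*(\nu^{1.35})$.

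*Step 4: small eigenvalues.* Differentiating $\nabla H(V_X)=O_*(\beta)$ twice gives

$$H'''(V_X)[\,\cdot\,,\xi_a,\xi_b]=-\mathcal L_{V_X}\partial_a\partial_bV_X+O_*(\beta).$$

Also $\mathcal L_{V_X}\zeta=-\nabla H(V_X)+O_*(\beta^2)$, because $u$ is a soliton. Therefore

$$\langle\mathcal L_u\xi_a,\xi_b\rangle=\langle\mathcal L_{V_X}\xi_a,\xi_b\rangle+\langle\nabla H(V_X),\partial_a\partial_bV_X\rangle+O_*(\beta^2)=\partial_a\partial_bW+O_*(\beta^2).$$

Replacing $\xi_a$ by $\Pi\xi_a$ costs another $O_*(\beta^2)$.

Let $\Sigma$ be the Schur complement of $\mathcal P_u(\omega)$ onto the range of $\Pi$, in the basis $\Pi\xi_a$. Its term linear in $\omega$ is $O_*(\beta|\omega|)$, since $\langle\sigma_3\xi_a,\xi_b\rangle=O_*(\beta)$.

If $\xi_a$ belongs to copy $j$, put $y_a=\mathcal L_{V_j}^{-1}\sigma_3\xi_a$. From $y_a=L_0^{-1}(\mathcal V_jy_a+\sigma_3\xi_a)$, this function obeys (6) for $k=0$, up to a power of $M$. Hence $\mathcal L_uy_a=\sigma_3\xi_a+O_*(\beta)$, and the quadratic term of $\Sigma$ is $-\omega^2(\mathcal M+O_*(\beta))$. The rest is $O_*(|\omega|^3)$. This proves (10).

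*Step 5: regularity.* Additivity of the index under Schur complements gives $\mathcal N_u(\omega)=N\mathcal N_V(0)+\operatorname{ind}\Sigma(\omega)$ for small real $\omega$.

At $\omega=0$, the two smallest eigenvalues of $\Sigma$ in modulus are the exact symmetry zeros. So the kernel of $\mathcal L_u$ is two-dimensional, its gap is at least $\nu^{1+o(1)}$, and $\mathcal N_u(0)=N\mathcal N_V(0)+N-1$.

By (10), the new intervals contribute a drop of $N-1$. By Step 2, the intervals of $V$ contribute $N(\mathcal N_V(0)-1)/2$. The sum is $(\mathcal N_u(0)-1)/2$. The inverse of $\mathcal P_u$ is bounded by $\nu^{-2}$ at all endpoints.

Finally, $y=\sum_j\mathcal L_{V_j}^{-1}V_j$ satisfies $\mathcal L_uy=u+\varrho$, with $\varrho=O_*(\beta)$ orthogonal to the kernel. Hence

$$\langle\mathcal L_u^{-1}u,u\rangle=\langle y,u\rangle-\langle y,\varrho\rangle+\langle\mathcal L_u^{-1}\varrho,\varrho\rangle=-Nm_\theta(V)+O_*(\beta^2/\nu),$$

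which is condition 3. ∎

## IV. Synchronous vortices: the splitting instability

The patterns of Ref. [9] consist of $N$ pulses with equal delays and phases $2\pi Sj/N$. The compact triangle occupies the cores $0,e_0,e_1$. The open triangle occupies $e_0,e_2,e_4$, and the hexagon occupies $e_0,\dots,e_5$.

**Theorem 1.** *For all sufficiently large $\mu$, each of these patterns continues to a soliton of Eq. (1), and that soliton is spectrally unstable. In the units of Eq. (1), it has a mode with the following growth rate.*

| Pattern | Growth rate, up to a factor $1+o(1)$ | Unstable variables |
|---|---|---|
| compact triangle, $S=1$ | $\sqrt{2\mu}$ | delays |
| open triangle, $S=1$ | $\sqrt{12-\pi^2}$ | delays |
| hexagon, $S=2$ | $\sqrt{8\mu/3}$ | delays |
| hexagon, $S=1$ | $\sqrt{8\mu}$ | phases |

*Proof.* Take $V=U$ and $\nu=\epsilon^d$, where $d$ is the distance between consecutive pulses. By rotational symmetry, the derivatives of $W$ in all the phases are equal. They sum to zero, so they vanish, and the same is true for the delays. The argument applies equally to $\tilde H$, so the soliton has the rotational symmetry of the pattern.

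Let $\Lambda\ge0$ be the graph Laplacian of the $N$-cycle, and let $\Theta=2\pi S/N$. By Lemma 1,

$$\mathsf H=\cos\Theta\;\Lambda\otimes\mathrm{diag}(G,-G'')+o(\nu),$$

with $G$ and $G''=\partial_s^2G$ evaluated at zero delay. Part (a) of the Proposition applies.

Rescale $\omega$ by $\nu^{1/2}$ in (10) and apply Hurwitz's theorem. Each eigenvalue $l>0$ of $\Lambda$ gives

$$\omega^2\simeq-2lG\cos\Theta\quad\text{(phases)},\qquad\omega^2\simeq2l|G''|\cos\Theta\quad\text{(delays)}.$$

One of these is negative. The largest $l$ is 3 for a triangle and 4 for a hexagon.

For $d=1$ we have $G=2\epsilon$ and $|G''|=2\epsilon/3$. For $d=2$,

$$F_2(0)=\int_0^\infty\frac{2se^{-s}}{\sinh s}\,ds=\frac{\pi^2}6,\qquad -F_2''(0)=F_1(0)-F_2(0).$$

The open triangle therefore has $|G''|=2\epsilon^2(2-\pi^2/6)$. The growth rate in the original units is $|\mathrm{Im}\,\omega|/\epsilon$. ∎

The cause is the opposite sign of the two masses in (9): a synchronous bond that stabilizes the phases destabilizes the delays.

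Theorem 1 is asymptotic, so it does not by itself settle the finite range of $\mu$ simulated in Ref. [9]. We note that the inputs used there are even in $t$, while a splitting perturbation is odd. Also, the mesh step used there, about $0.04$, is comparable to the pulse width at $\mu\approx200$. Either feature could hide the instability; we have not tested this.

## V. Stable four-pulse vortices

By (7), a long delay changes the sign of $G''$. A repulsive bond can then be stable in both variables. Attractive bonds are still needed to hold the pulses together, and we offset their instability by a circulating current.

Choose the integer $n$ so that $\gamma=\pi\ell/(6\cdot16^n)$ lies in $(1/320,1/20]$, and put $p=\lceil0.55/\gamma\rceil$. Then $n\to\infty$, $n=O(\ln\ell)$, $p\le176$, and $0.55\le p\gamma\le0.6$.

Place four pulses at the vertices of an isosceles trapezoid,

$$R_3=0,\quad R_2=(2n+p)e_0,\quad R_1=pe_0+n(e_1+e_2),\quad R_4=2ne_0+n(e_1+e_2),$$

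with delays and phases

$$(\tau_1,\dots,\tau_4)=\big(-s-\tfrac r2,\,-\tfrac r2,\,\tfrac r2,\,s+\tfrac r2\big),\qquad(\theta_1,\dots,\theta_4)=(0,\,\pi-\alpha,\,-\alpha,\,\pi).\tag{12}$$

Along $1\to2\to4\to3\to1$, the phase gains $\pi-\alpha$, $\alpha$, $\pi-\alpha$, $\alpha$, which add up to $2\pi$. This contour projects to a parallelogram in the plane spanned by $e_0$ and the time axis. The vorticity of the cell is thus transverse, as in the linear vortex pulses of Ref. [13]. The alternating phase steps resemble those of asymmetric lattice vortices [14].

**Theorem 2.** *For all sufficiently large $\mu$, Eq. (1) has a spectrally stable four-pulse cluster of the form (12), with*

$$s=p\ell+O(n^3),\qquad r=n\ell+O(n^3),\qquad\cos^2\alpha\simeq p\gamma .$$

*It is $\epsilon^{-O(n)}$-regular.*

*Proof.* Take $V=U$. Since $U$ is real, $W=-\sum_{j<k}G_{jk}\cos(\theta_k-\theta_j)$ exactly, where $G_{jk}$ is a function of $\tau_k-\tau_j$. By Lemma 1, $G_{jk}$ agrees with $G$ up to relative errors $O(\epsilon^{1/2})$, with two derivatives. Write $\kappa_{jk}=-G_{jk}'/G_{jk}$. The bonds are listed below; those in the same row are identical by mirror symmetry.

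| Bond | $\{a,a'\}$ | $d$ | Delay |
|---|---|---|---|
| 12, 34 | $\{2n,\ n\}$ | $3n$ | $s$ |
| 13, 24 | $\{n+p,\ n-p\}$ | $2n$ | $s+r$ |
| 23 | $\{2n+p,\ 0\}$ | $2n+p$ | $r$ |
| 14 | $\{2n-p,\ 0\}$ | $2n-p$ | $2s+r$ |

We work in the box $|s-p\ell|\le n^3$, $|r-n\ell|\le n^3$. There all six $\rho$-distances equal $(3n+p)\ell+O(n^3)$, so we put $\nu=\epsilon^{3n+p}$. By (7), each $G_{jk}=\nu^{1+o(1)}$. Set $\kappa=\kappa_{12}$. Then

$$\eta:=1-\kappa^2\simeq\frac{6n}{p\ell}.$$

For the bonds in the last three rows, $1-\kappa_{jk}=O(1/\ell)=o(\eta)$. For every bond, $G_{jk}''/G_{jk}=\kappa_{jk}^2+o(\eta)$.

*Equilibrium.* Put $c=\cos\alpha$. Direct differentiation shows that (12) is a critical point of $W$ if

$$G_{12}=G_{13},\qquad cG_{13}(\kappa_{13}+\kappa)=\kappa_{23}G_{23},\qquad cG_{13}(\kappa_{13}-\kappa)=\kappa_{14}G_{14}.\tag{13}$$

By (7), $\ln G_{jk}=-d\ell-(\tau_k-\tau_j)+O(n^2)$. The logarithm of the first equation therefore reads $r-n\ell+O(n^2)=0$. The logarithm of the ratio of the other two reads $2(s-p\ell)+O(n^2)=0$. The Poincaré–Miranda theorem gives a solution $(s,r)$ in the box.

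The product of the last two equations in (13) determines $c>0$. In $G_{14}G_{23}/G_{13}^2$, the exponentials and the powers of $\epsilon\ell$ cancel, leaving

$$\frac{G_{14}G_{23}}{G_{13}^2}\simeq\frac{(n+2p)^{2n-p}\,n^{2n+p}}{(n+p)^{4n}}\cdot\frac{[(n+p)!\,(n-p)!]^2}{(2n-p)!\,(2n+p)!}\simeq\binom{2n}n^{-2}\simeq\frac{\pi n}{16^n}.$$

Thus $c^2\simeq\pi n16^{-n}/\eta\simeq p\gamma$. In particular $c<1$. With $b=\tan\alpha$, the number $b^2$ stays in a compact subinterval of $(1/2,1)$.

*The Hessian.* Put $\kappa_\pm=1\pm\kappa$. Up to an error $o(\eta)$, the quadratic form of $\mathsf H/(cG_{13})$ is

$$\sum_{j<k}\mathrm{Re}\Big\{f_{jk}\big[\hat\kappa_{jk}(\delta\tau_k-\delta\tau_j)+i(\delta\theta_k-\delta\theta_j)\big]^2\Big\}.$$

Here $\hat\kappa_{12}=\hat\kappa_{34}=\kappa$, the other $\hat\kappa_{jk}$ equal 1, and by (13),

$$f_{12}=-f_{13}=1+ib,\qquad f_{34}=-f_{24}=1-ib,\qquad f_{23}=\kappa_+,\qquad f_{14}=\kappa_- .$$

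Set $\omega^2=2cG_{13}\lambda$. The mass term then subtracts $\lambda\sum_j(\delta\tau_j^2-\delta\theta_j^2)$ from this form, up to $O(\epsilon)$.

The two symmetry directions decouple and keep a constant index for $\lambda>0$. Their complement splits, by the mirror symmetry combined with $t\to-t$, into two sectors:

$$(+):\quad\delta\tau=(-x_1,-x_2,x_2,x_1),\qquad\delta\theta=\tfrac12(-x_3,x_3,x_3,-x_3),$$
$$(-):\quad\delta\theta=(x_1,x_2,-x_2,-x_1),\qquad\delta\tau=\tfrac12(-x_3,x_3,x_3,-x_3).$$

On them the form equals $2x^{\mathsf T}A_\pm x$, where

$$A_+=\begin{pmatrix}\kappa_-^2-\lambda&-1-\kappa^2&b\kappa_-\\-1-\kappa^2&\kappa_+^2-\lambda&b\kappa_+\\b\kappa_-&b\kappa_+&\lambda/2\end{pmatrix},\qquad A_-=\begin{pmatrix}\lambda-2\kappa_-&2&-b\kappa_-\\2&\lambda-2\kappa_+&-b\kappa_+\\-b\kappa_-&-b\kappa_+&-\eta-\lambda/2\end{pmatrix}.$$

The cubics $\chi_\pm=\pm2\det A_\pm$ are

$$\chi_+=\lambda(\lambda^2-4\lambda+8b^2-4)+2\eta\big[\lambda^2+2(1-b^2)\lambda-4b^2\big],$$
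$$\chi_-=\chi_+-8\eta(\lambda+1+b^2-\eta).\tag{14}$$

Each has two simple roots near $2\pm\sqrt{8(1-b^2)}$. These are real and positive because $1/2<b^2<1$. The third roots are also positive:

$$\lambda_+\simeq\frac{2b^2\eta}{2b^2-1},\qquad\lambda_-\simeq\frac{2(1+2b^2)\eta}{2b^2-1}.$$

By (14), the six roots are separated from one another, and from zero, by at least $\eta/C$.

*Stability.* Since the roots are real and simple, the stiffness and mass forms can be diagonalized simultaneously. On the six-dimensional space, the mass form has three negative directions. As the roots are positive, the stiffness form has the same three. The negative index drops by one as $\lambda$ passes each of the corresponding three roots.

Enclose these roots in disjoint intervals whose endpoints are at distance of order $\eta$ from them and at least $\eta/C$ from all roots and from zero. At these endpoints and at $\lambda=0$, we have $|\det A_\pm|\ge\eta/C$. The matrices are bounded, so their eigenvalues have modulus at least $\eta/C$. The errors $o(\eta)$ therefore change none of the indices.

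Since $\eta=\nu^{o(1)}$, all hypotheses of the Proposition hold with $N=4$. Lemma 2 completes the proof. ∎

## VI. Hexagonal vortices with an arbitrary topological charge

We now use the cluster of Theorem 2 as the building block $V$. Fix $S\ge1$, and put $N=6S$ and $d=\lceil\ell^{3/2}\rceil$.

For $j=0,\dots,N-1$, rotate cell $j$ by the angle $-\frac\pi3\lfloor j/S\rfloor$, and let $e^{(j)}$ be the image of $e_0$ under this rotation. Place core 3 of cell $j$ at $Z_j$, where

$$Z_{j+1}=Z_j+(2n+p+d)\,e^{(j)}.$$

The points $Z_j$ are equally spaced along a regular hexagon. Core 2 of each cell faces core 3 of the next one across $d$ lattice steps. Denote the overall phase and delay of cell $j$ by $\Theta_j$ and $T_j$.

**Theorem 3.** *For every $S\ge1$ there is $\mu_S$ such that, for all $\mu>\mu_S$, Eq. (1) has a spectrally stable soliton consisting of these $6S$ cells, with*

$$\Theta_j=\frac{\pi j}3+O(\epsilon^{1/3}),\qquad T_j=O(\epsilon^{1/3}).$$

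*Corresponding pulses of the cells are therefore synchronous up to $o(1)$, and their phase gains $2\pi S$ around the hexagon.*

Complex conjugation gives the opposite charge.

*Proof.* Put $\nu=\epsilon^d$. Since $n\ll d$, the cell is $\nu^{-o(1)}$-regular. The centers of the cells are at $\rho$-distances at least $d\ell$.

*The dominant bonds.* Along $e^{(j)}$, core 2 is strictly the foremost core of cell $j$. Core 3 is strictly the hindmost core of cell $j+1$. Indeed, the other three cores of that cell are seen from it at angles in $[0,\pi/2)$, or in $[-\pi/3,\pi/6)$ after a corner.

Every other pair of pulses from these two cells therefore has graph distance at least $d+1$. Its separation is $de^{(j)}+O(n)$, so its binomial factor is $d^{O(n)}=\epsilon^{-o(1)}$. Hence its $G$ is at most $\epsilon^{d+1-o(1)}$. Pulses in nonconsecutive cells are at least $3d/2$ steps apart and contribute at most $C(2\epsilon)^{3d/2}$.

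The facing pair has delay $r\simeq n\ell$, which satisfies $\sqrt d\ll r\ll d$ and $r^2/d=o(\ell)$. By (8), its strength is

$$G_*=\epsilon^dF_d(r)=\epsilon^{d+o(1)}.$$

Pulses 2 and 3 of a cell have opposite phases. With $\Delta$ denoting the difference between cells $j+1$ and $j$, Lemma 1 gives

$$\frac W{G_*}=\sum_j\cos(\Delta\Theta_j)\,\frac{F_d(r+\Delta T_j)}{F_d(r)}+O(\epsilon^{1/2}),\tag{15}$$

with two derivatives, uniformly for $|T_j|=o(r)$.

*Equilibrium.* The sum in (15) has an exact critical point at $\Theta_j=\pi j/3$, $T_j=0$, because all its links are then alike.

Put $\kappa_*=r/2d$ and $y_j=\kappa_*T_j$. Note that $\kappa_*\to0$ and $\ell^{-1}\le\kappa_*$. By (8), $W/G_*$ converges in $C^2$, on bounded sets of $y$, to

$$W_\infty=\sum_je^{-\Delta y_j}\cos\Delta\Theta_j .$$

Its Hessian form at the critical point is

$$Q=\sum_j\Big[\tfrac12(\Delta\delta y_j)^2-\tfrac12(\Delta\delta\Theta_j)^2+\sqrt3\,\Delta\delta y_j\,\Delta\delta\Theta_j\Big].$$

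Modulo the two symmetries, $Q$ is nondegenerate and has $N-1$ negative directions. In the variables $(\Theta,y)$, the error in (15) is $O(\epsilon^{0.4})$. The inverse function theorem gives an exact critical point $X_0$ of $W$ within $O(\epsilon^{0.4})$ in these variables, and hence within $O(\epsilon^{1/3})$ in $(\Theta,T)$.

*Stability.* At $X_0$, the form of $(\mathsf H-\omega^2\mathcal M)/G_*$ is

$$Q+o(1)+\frac{\omega^2}{G_*}\Big(m_\theta|\delta\Theta|^2-\frac{m_\tau}{\kappa_*^2}|\delta y|^2\Big),\qquad m_\theta\simeq m_\tau\simeq2 .$$

Consider it on the $(2N-2)$-dimensional space orthogonal to the symmetry directions.

- At $\omega^2=\kappa_*G_*$, the $y$-block is $-m_\tau/\kappa_*+O(1)$, the $\Theta$-block is $-\frac12\Lambda+o(1)$, and the cross terms are bounded. The form is negative definite, with index $2N-2$.
- At $\omega^2=G_*/\kappa_*$, the mass term dominates both blocks, and the index is $N-1$.

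The symmetry directions contribute the same index at both points. The total drop is therefore $N-1$.

At these two points, and at $\omega=0$ apart from the symmetry zeros, all eigenvalues in the original variables have modulus at least $G_*\kappa_*^3/C=\nu^{1+o(1)}$. Both parts of the Proposition apply, and Lemma 2 gives spectral stability. ∎

## VII. Conclusion

The cubic hexagonal array has spectrally stable spatiotemporal vortex solitons of every charge, without a trap or a competing nonlinearity. In the limit of large $\mu$, the synchronous triangles and hexagons of Ref. [9] are unstable. Stability is achieved by four-pulse cells with mutual delays and an internal current, and by supervortices built from them.

The stability proved here is spectral. The solitons are dilute, and the thresholds $\mu_S$ are not explicit; those implied by the proof are far beyond experimental values. It remains to be seen whether small versions of the four-pulse cell are stable at moderate $\mu$, and how long these states survive under finite perturbations.
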